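\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mon}[2]{\langle #1 \mid #2 \rangle}

\begin{document}

\title{A Tight Speed Limit for Active Self-Assembly in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a linear polymer assembled by local reactions can grow to length $n$ and stop.
First, we extend the insertion systems of Dabby and Chen by letting an incoming monomer displace others.
Displacing one monomer yields exactly the context-sensitive languages, and displacing two yields exactly the recursively enumerable languages, as conjectured by Hescott, Malchik, and Winslow.
Second, we give a single such system that, from a seed of length $O(\log n)$, deterministically constructs a polymer of length exactly $n$ in $O(\log n\log\log n)$ expected time.

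Our main result is that no one-dimensional system is faster.
For every finite set of local rules, with arbitrary insertions, deletions, state changes, and randomness, the probability of stopping at length $n$ or more within time $c\log n\log\log n$ is polynomially small.
When monomers are drawn from solution, the bound holds up to a factor of $\log\log\log n$ however many monomer types are used.
The proof also gives a gap theorem: if the expected length at time $t$ is subexponential, then it is $2^{O(t/\log t)}$.
\end{abstract}

\section{Introduction}

In \emph{algorithmic self-assembly}, a finite set of simple particles is designed so that random local interactions build a prescribed object.
In passive models such as Winfree's abstract Tile Assembly Model~\cite{Winfree}, particles attach only to the boundary of a rigid assembly, and a line of length $n$ takes $\Omega(n)$ expected time~\cite{Adleman}.
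Organisms grow much faster by adding material throughout their interior, and models of \emph{active self-assembly} are meant to capture this.
The nubots of Woods et al.~\cite{Woods} build a line in $O(\log n)$ expected time with $O(\log n)$ states.
Chen, Xin, and Woods~\cite{Chen} achieve $O(\log^2 n)$ with a fixed set of states and a seed of size $O(\log n)$.
Both constructions use rigid motions in the plane that act at unbounded distance.

The \emph{insertion systems} of Dabby and Chen~\cite{Dabby} are simpler, and were designed for implementation in DNA.
Stateless monomers drawn from solution insert into a chain, which can reach length $n$ in $O(\log^3 n)$ expected time.
Hescott, Malchik, and Winslow~\cite{HMW,HMW2} showed that the optimal time is $\Theta(\log^{5/3} n)$ for deterministic systems and $\Theta(\log^{3/2}n)$ for systems constructing finitely many polymers.
They also showed that insertion systems express exactly the context-free languages.
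These limits come from one feature of the model: different sites of a polymer never interact.
The same authors asked for a minimal change that makes the model Turing-universal, and conjectured that letting monomers displace other monomers is enough.

Once sites interact, growth can be controlled by an arbitrary computation, and only the trivial $\Omega(\log n)$ lower bound remains.
Growing at that rate is easy if the polymer need not stop.
This leaves the question behind all of the bounds above: how fast can a polymer grow \emph{and stop}?

\subsection{Our results}

We answer this question for every fixed set of local reactions on a chain.
The optimal time is $\Theta(\log n\log\log n)$, and it is attained by Dabby and Chen's monomers with the ability to displace a single monomer.

In Section~\ref{sec:power} we study \emph{$l$-insertion systems}, in which up to $l$ monomers can be displaced.
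They express exactly the context-sensitive languages for $l=1$, and exactly the recursively enumerable languages for $l\ge2$ (Theorem~\ref{thm:power}).
This proves Conjectures~6.4 and~6.5 of~\cite{HMW}.
In Section~\ref{sec:positive} we give one $1$-insertion system that constructs every large length $n$ exactly, from a seed of length $O(\log n)$, in $O(\log n\log\log n)$ expected time.
The seed can be traded for $O(\log n)$ monomer types (Theorem~\ref{thm:upper}).

Section~\ref{sec:negative} contains the main result, Theorem~\ref{thm:lower}.
If $P_t$ is the polymer at time $t$ under \emph{any} finite set of local rules, then
\[
\E\bigl[\,|P_t|\cdot\mathbf 1\{\text{the length does not tend to infinity}\}\,\bigr]\le |P_0|\cdot 2^{O(t/\log t)}.
\]
We assume neither determinism nor termination, and deletions are allowed.
So $\Omega(\log n\log\log n)$ time is needed even for systems that succeed with small probability (Corollary~\ref{cor:time}).
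If monomers come from a solution of total concentration at most~1, as in~\cite{Dabby,HMW}, we lose only a factor of $\log\log\log n$ by making the bound independent of the number of types.
In that accounting the optimal time is therefore $\log n\,(\log\log n)^{1-o(1)}$.
The same proof shows that no growth rate lies between $2^{O(t/\log t)}$ and exponential, which is also true of nonerasing Lindenmayer systems with two-sided context (Corollary~\ref{cor:L}).

Several earlier lines of work are related.
Our general model is a form of Malyshev's random grammars~\cite{Malyshev}.
Universality of insertion and deletion with freely chosen contexts is due to Kari and Thierrin~\cite{Kari}.
Karhum\"aki~\cite{Karhumaki} and Vit\'anyi~\cite{Vitanyi} studied growth in context-dependent Lindenmayer systems, including growth between polynomial and exponential.
Our constructions use asynchronous simulation in the manner of Nakamura~\cite{Nakamura}, and copy blocks as in Modanese's expanding cellular automata~\cite{Modanese}.
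The lower bound is similar in spirit to the $n\log n$ gap for one-tape Turing machines~\cite{Hartmanis}, and to the bound of Dubovsky, Senatore, and Villadoro~\cite{Dubovsky} on the volume produced by cosmic inflation that ends.
We know of no earlier superlogarithmic lower bound for growth with interacting sites.

\section{Definitions}

Section~\ref{sec:insertion} defines the restricted model used by our constructions, and Section~\ref{sec:local} the general model covered by our lower bounds.
Section~\ref{sec:express} recalls the notion of expressive power from~\cite{HMW}.

\subsection{Insertion systems}
\label{sec:insertion}

Every symbol $a$ has a complement $a^*$, and we write $\overline a=a^*$ and $\overline{a^*}=a$.
An \emph{$l$-insertion system} has an \emph{initiator} $Q=(a,b)$, $R=(c,d)$ with $\overline a=d$ or $\overline b=c$, and a finite set of \emph{monomer types} $(a,b,c,d)^\pm_j$.
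Each type has a sign, a \emph{displacement} $j\in\{0,\dots,l\}$, and a positive \emph{concentration}.
The concentrations sum to at most~1.

A \emph{polymer} is a sequence $Qm_1\cdots m_pR$, and its length is $p+2$.
Suppose that a monomer ending in $(a,b)$ and a later monomer beginning with $(c,d)$ have exactly $j$ monomers between them.
Those $j$ monomers can be replaced by
\begin{enumerate}
\item any monomer $(\overline b,e,f,\overline c)^+_j$, if $\overline a=d$;
\item any monomer $(e,\overline a,\overline d,f)^-_j$, if $\overline b=c$.
\end{enumerate}
Each possible reaction occurs at a rate equal to the concentration of the incoming type.
We ignore reactions that leave the polymer unchanged.
The case $l=0$ is the model of~\cite{Dabby}.
The conjectures of~\cite{HMW} come without a formal displacement rule.
Ours is a weak one, since the incoming monomer cannot inspect what it displaces.

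Growth starts from $QR$ unless another polymer, the \emph{seed}, is specified.
A polymer is \emph{terminal} if no reaction changes it.
A system \emph{deterministically constructs} $P$ if every maximal sequence of reactions is finite and ends in $P$.

We abbreviate $(\lambda^*,a^*,b,\rho)^\pm_j$ as $\mon{a,\lambda}{b,\rho}^\pm_j$, and say that its left end \emph{shows} $(a,\lambda)$ and its right end shows $(b,\rho)$.
Between a right end showing $(a,\lambda)$ and a left end showing $(b,\rho)$, the two rules say that
\[
\mon{\,\cdot\,,\lambda}{\,\cdot\,,\rho}^+\text{ fits if }a=b,
\qquad
\mon{a,\,\cdot\,}{b,\,\cdot\,}^-\text{ fits if }\lambda=\rho.
\]
Thus a monomer \emph{copies} one coordinate of the two ends and \emph{compares} the other.

\subsection{Local systems}
\label{sec:local}

A \emph{local system} has $k$ monomer types and a \emph{range} $r$.
A polymer is any word over the types, and each of its positions has a Poisson clock of rate~1.
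The \emph{window} of a position consists of the $r$ monomers starting there, or all remaining monomers if there are fewer.
When a clock rings, its window is \emph{rewritten}: it is replaced by a random word of length at most $2r$, possibly empty or unchanged, whose distribution depends only on the content of the window.
After rescaling time, every finite set of string rewriting rules with finite rates has this form.

A local system is \emph{fed} if there are concentrations $c_m$, summing to at most~1, with the following property.
Each rewriting deletes one block of the window, possibly empty, and puts at most one new monomer in its place.
For every window, the probability of introducing a monomer of type $m$ is at most $c_m$.
An $l$-insertion system is a fed system of range $l+2$: at each ring, draw a type according to the concentrations and insert it if it fits.

\subsection{Expressive power}
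\label{sec:express}

Read each terminal polymer constructed by a system as a string of symbols.
The system \emph{expresses} a language $L$ if there are a map $g$ from symbols and their complements to letters or the empty word, and a constant $\kappa$, such that two conditions hold.
The images of these strings under $g$ form $L$, and $g$ never erases $\kappa$ consecutive symbols of such a string.

\section{The Expressive Power of Displacement}
\label{sec:power}

\begin{theorem}
\label{thm:power}
The languages expressed by $1$-insertion systems are exactly the context-sensitive languages.
For every $l\ge2$, the languages expressed by $l$-insertion systems are exactly the recursively enumerable languages.
\end{theorem}

The difficulty is that reactions occur in arbitrary order and cannot read the monomers they displace.
We use the comparison in the insertion rules as a handshake.
Both neighbors of a monomer hold a copy of its state, and it can be displaced only when the copies agree.
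This lets us simulate the following synchronous model.

A \emph{growing automaton} has finite sets of \emph{working states} and \emph{output states}.
A configuration is a row of cells between two end markers $\bot$, and the first configuration is $\bot a_0\bot$.
In one step, every cell $b$ with neighbors $a$ and $c$ is replaced by a successor from a nonempty set $\delta(a,b,c)$.
This set consists either of words of one or three working states, or of a single output state.
Only triples that occur need transitions.
We require that if one cell of a computation outputs, then all cells output in the same step.
The computation then \emph{halts}.

Such automata can run any one-dimensional cellular automaton routine.
In particular they can run a \emph{firing squad}~\cite{Waksman}, which makes a segment of $b$ cells enter a chosen state simultaneously, after a number of steps that is $\Theta(b)$ and depends only on $b$.

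\begin{lemma}
\label{lem:sim}
For every growing automaton there is a $1$-insertion system, with $O(1)$ types per transition, whose terminal polymers correspond to the halting computations.
A computation with output $d_1\cdots d_W$ gives a polymer of length $2W+5$ with one output monomer for each $d_i$, in order.

If the automaton is deterministic and halts, the system deterministically constructs this polymer using $O(1)$ reactions per cell and step.
Each reaction becomes possible once at most two specified others have occurred, and a chain of such dependencies has at most four reactions per step.
\end{lemma}

\begin{proof}
Let each working state record the parity of the step and of the cell's position.
Position parity is easy to maintain because every cell has an odd number of children.
Then a working state differs from the states of the cell's parent and neighbors.

\textbf{Monomer types.}
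Treat $\bot$ as a state with imaginary outer neighbors $\vdash$ and $\dashv$, and set $\delta(\vdash,\bot,c)=\delta(a,\bot,\dashv)=\{\bot\}$ for working states $a,c$.
The symbols are the states, a symbol $[ab]$ for each pair, a symbol $x$, and three \emph{split symbols} $\sigma,\sigma',\sigma''$ for each transition that produces three cells.
Table~\ref{tab:types} lists the types.
Let $Q$ show $(\bot,[{\vdash}\bot])$ and $R$ show $(\bot,[\bot{\dashv}])$.
To start the computation, add the split $\delta(\vdash,\bot,\dashv)=\{\bot a_0\bot\}$ and give its type $M$ displacement~0.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|ll|}
\hline
Purpose & \multicolumn{2}{l|}{Monomer types}\\
\hline
Neighbors $a,b$ (working or $\bot$) & $\mon{a,[ab]}{b,[ab]}^-_1$ &\\
$d\in\delta(a,b,c)$ working or $\bot$ & $\mon{d,[ab]}{d,[bc]}^+_1$ &\\
$d\in\delta(a,b,c)$ output & $\mon{d,[ab]}{x,[bc]}^+_1$ &\\
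\hline
$d_1d_2d_3\in\delta(a,b,c)$ & $M=\mon{\sigma,[ab]}{\sigma,[bc]}^+_1$ & $Z_1=\mon{d_1,[ab]}{d_1,\sigma'}^+_0$\\
 & $Y_1=\mon{b,\sigma'}{\sigma,\sigma'}^-_0$ & $Z_2=\mon{d_2,\sigma'}{d_2,\sigma''}^+_1$\\
 & $Y_2=\mon{\sigma,\sigma''}{b,\sigma''}^-_0$ & $Z_3=\mon{d_3,\sigma''}{d_3,[bc]}^+_0$\\
\hline
\end{tabular}
\caption{The monomer types simulating a growing automaton.}
\label{tab:types}
\end{table}

Call positive monomers \emph{cells}, and call negative monomers, $Q$, and $R$ \emph{links}.
The \emph{state} of a cell is its first coordinate, and the state of a link is its second coordinate.
A cell between links $L_1$ and $L_2$ splits by being replaced with $M$, followed by
\[
L_1ML_2\ \to\ L_1Y_1MY_2L_2\ \to\ L_1Z_1Y_1MY_2Z_3L_2\ \to\ L_1Z_1Y_1Z_2Y_2Z_3L_2.
\]
These reactions can occur in any order in which $Y_1$ precedes $Z_1,Z_2$ and $Y_2$ precedes $Z_2,Z_3$.

\textbf{Invariant.}
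Give the cells of step $t$ \emph{level} $2t$, and the links made between them level $2t+1$.
In a split creating cells of step $t$, give $M$ level $2t$ and $Y_1,Y_2$ level $2t-1$.
The \emph{predecessor} of a monomer is the one that last held its place at a lower level, except that the predecessor of $Z_2$ is $M$ and that of $Z_1,Z_3$ is the cell that split.
Apart from end markers, every monomer differs in state from its predecessor.

A pair of adjacent monomers is \emph{regular} unless it contains $Q$, $R$, or an $M$, or is $L_1Y_1$ or $Y_2L_2$.
We claim that every regular pair consists of a cell and a link whose levels differ by one.
Moreover, the higher one shows the state of the lower one, and the lower one shows the state of the higher one's predecessor.
The pairs created by a split have this property.
We now list all possible reactions, which also shows that the property is preserved.

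\textbf{Displacement 0.}
The initial $M$ fits only between $Q$ and $R$.
Type $Y_1$ copies $(b,\sigma)$, and the only left ends showing $\sigma$ belong to $M$ and $Y_2$.
Their possible left neighbors $L_1,Y_1,M,Z_2$ show the first coordinates $b,\sigma,\sigma,d_2$.
Since $d_2\ne b$, type $Y_1$ fits only at $L_1M$.
Type $Z_1$ copies $([ab],\sigma')$, and the only left ends showing $\sigma'$ belong to $Y_1$ and $Z_2$.
Their left neighbors other than $L_1$ show $\sigma'$ or $[d_1d_2]\ne[ab]$, so $Z_1$ fits only at $L_1Y_1$.
The types $Y_2$ and $Z_3$ are symmetric.

\textbf{Displacement 1 next to a split symbol.}
Suppose one of the two ends used by the reaction shows a split symbol.
The only type of displacement~1 that copies split symbols is $Z_2$, and it fits only between $Y_1$ and $Y_2$.
Any other type must compare the split symbol, so both ends show it.
Neighboring cells use different split symbols, as do a cell and its child, so both ends belong to the same split.
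The remaining possibilities are the pairs $Z_1,Z_2$ and $Z_2,Z_3$.
They replace $Y_1$ and $Y_2$ with the links $[d_1d_2]$ and $[d_2d_3]$.

\textbf{Other reactions.}
In all other cases the displaced monomer $X$ lies between two monomers of the opposite sign.
Neighboring cells have different states, as do neighboring links, so the incoming monomer has the sign of $X$.
An end marker always passes the comparison, and advances when its inner link is higher.
For any other $X$ there are three cases.
\begin{itemize}
\item If one neighbor is higher and one is lower, they show the states of $X$ and of its predecessor. These differ, so nothing fits.
\item If both are lower, only $X$ or another successor from the same set $\delta(a,b,c)$ fits. This revises a choice that no neighbor has yet copied.
\item If both are higher, they both show the state of $X$, and exactly the intended monomers of the next level fit. None fits if a neighbor is an output monomer, since no type copies $x$ or an output state.
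\end{itemize}

\textbf{Terminal polymers.}
It follows that the system carries out computations of the automaton asynchronously, and that it can carry out any of them.
An unfinished split can always proceed.
If there is none, a monomer of minimum level other than $Q,R$ can advance unless it is a link next to an output monomer.
In that case all cells have reached the halting step and the polymer is terminal.
It consists of $Q$, $R$, two markers, $W$ outputs, and $W+1$ links.

In the deterministic case, a reaction is possible from the time its two neighbors are placed until it occurs.
The longest chain within a step consists of $M$, some $Y_i$, some $Z_j$, and a link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Every expressed language is recursively enumerable.
If $l=1$, polymers never shrink, and a terminal polymer representing $w$ has length at most $\kappa(|w|+1)$.
So its construction can be guessed and checked in linear space, and the language is context-sensitive~\cite{Kuroda}.

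\textbf{Context-sensitive languages.}
Let a growing automaton split its last cell any number of times and guess a word $w$, with one padding cell if $|w|$ is even.
It then runs a nondeterministic linear bounded automaton for the language.
On acceptance it uses a firing squad to output $w$ and the padding, and otherwise it runs forever.
Apply Lemma~\ref{lem:sim}.
For an output state $d$, the symbol $d^*$ occurs once in its output monomer and nowhere else.
Let $g$ map $d^*$ to $d$ when $d$ is a letter, and erase everything else.

\textbf{Recursively enumerable languages.}
Now let the automaton guess $w$ followed by any number of padding cells, which serve as the tape of a Turing machine.
It remains to remove the padding.
Change the output types of padding cells to $G=\mon{\#,[ab]}{\#,[bc]}^+_1$, and add the types $V=\mon{\#,x}{\#,x}^-_j$ for $j=1,2$.

No positive type copies $x$ or two equal link states, and a $V$ fits only between two $G$'s or two $V$'s.
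By induction, every maximal run of $V$'s has length one or at least three, and there are only two new kinds of reaction.
The single monomer between two $G$'s becomes a $V$, or the one or two monomers between two $V$'s become a single $V$.
Neither affects a cell that has yet to output, or the links of such a cell.
After halting, each of these reactions shortens the polymer or creates a $V$ of displacement~1 in place of another type, so they terminate.
They do so only when the padding, if any, has shrunk to $G$, $GVG$, or $GVVVG$.
Thus the same map $g$ works with a constant $\kappa$.
\end{proof}

\section{Positive Results for Polymer Growth}
\label{sec:positive}

\begin{theorem}
\label{thm:upper}
There is a single $1$-insertion system that, for every sufficiently large $n$, deterministically constructs a polymer of length exactly $n$ from a seed of length $O(\log n)$ in $O(\log n\log\log n)$ expected time.
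For every such $n$, there is also a $1$-insertion system with $O(\log n)$ types that does so from its initiator.
\end{theorem}

The running time is bounded using a standard estimate.

\begin{lemma}
\label{lem:chains}
Suppose each of $N$ reactions becomes possible once at most three specified others have occurred, and then occurs at rate at least $c$.
If every chain of dependencies has at most $d$ reactions, then all of them occur in $O((d+\log N)/c)$ expected time.
\end{lemma}

\begin{proof}
The completion time $T$ is the maximum, over at most $N3^d$ chains, of a sum of at most $d$ independent exponential delays.
Each delay $\tau$ satisfies $\E e^{c\tau/2}\le2$.
So $\E e^{cT/2}\le N6^d$, and Jensen's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The polymer will consist of short blocks, each of which replicates while counting the remaining rounds.
Let $h$ be the least odd integer with $3^h\ge n$, and let $b$ be the least power of~3 with $2^b>h$.
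So $h=\Theta(\log n)$ and $b=\Theta(\log\log n)$.

Let $X$ be the largest even integer with $2b(3h+X)+5\le n$, and let $e=n-2b(3h+X)-5$.
For large $n$ we have $X\ge0$ and $e<4b\le3h$.
An even number below $3^{j+1}-1$ is at most $3(3^j-1)$, so greedy division gives
\[
X=\sum_{j=1}^h\alpha_j(3^j-1),\qquad \alpha_j\in\{0,1,2,3\}.
\]
We describe a deterministic growing automaton with three stages.
Only the first depends on $n$.

\textbf{Unfolding.}
Following a ternary tree with a separate state for each node, the initial cell becomes $3h$ cells.
This takes $O(\log h)$ steps and $O(h)$ transitions.
The resulting cells carry three kinds of marks.
In the $j$th triple of cells, $\alpha_j$ are \emph{active}.
The first $e$ cells are \emph{extra}, and the first $\log_3b$ cells carry a \emph{tally}.

\textbf{Layout.}
For each tally, a firing squad makes all cells split simultaneously.
Every original cell thus becomes a \emph{block} of $b$ cells.
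An extra mark stays on the first cell of its block.
A sweep to the right copies a binary counter from block to block, in $O(b)$ steps each, and gives the blocks of the $j$th triple the \emph{exponent} $j$.
A sweep back gives every block a \emph{clock} with value $h$.
A firing squad then starts all blocks together.
This stage takes $O(hb)$ steps.

\textbf{Replication.}
There are $h$ rounds.
In each, an active block whose clock is at most its exponent replicates, by the method of~\cite{Modanese}.
Every cell splits into copies labelled $1,2,3$, and only copy~1 keeps an extra mark.
Odd-even transposition sort on the labels is stable, so within $3b$ steps it produces three copies of the block.
Every other block simulates this routine with three copies packed in each cell, and then discards copies 2 and~3.
All blocks then decrement their clocks.

Each operation is timed by a firing squad, so a round takes $O(b)$ steps and has the same duration in all blocks.
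When the clocks reach zero, all cells output simultaneously: 1 if extra, and 0 otherwise.

\textbf{Putting it together.}
An active block of exponent $j$ becomes $3^j$ blocks, so the automaton halts with $b(3h+X)$ cells.
Lemma~\ref{lem:sim} gives a terminal polymer of length $n-e$.
Add the types $\mon{a,x}{1,x}^-_0$ for the working states $a$ of the last stage.
Exactly one such monomer is inserted to the left of each output~1.
It enables no other reaction, so the final length is $n$.

The polymer with links one level and cells two levels beyond the end of the unfolding has length $6h+5$.
We may assume that no cell splits in this step, so the polymer contains only types independent of $n$.
It is the seed for the first statement.

\textbf{Running time.}
Give the types independent of $n$ equal concentrations summing to $1/2$, and do the same for the $O(h)$ other types.
By Lemma~\ref{lem:chains}, the unfolding takes $O(h\log h)$ expected time.
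The rest has $O(nhb)$ reactions of constant rate and chains of length $O(hb)$, so it takes $O(hb+\log n)$ expected time.
Both bounds are $O(\log n\log\log n)$.
\end{proof}

\section{Negative Results for Polymer Growth}
\label{sec:negative}

We now show that Theorem~\ref{thm:upper} is optimal among all local systems.

\begin{theorem}
\label{thm:lower}
Let $P_t$ be the polymer at time $t$ of a local system with $k$ types and range $r$, started from a seed of length $s$.
Let $\mathcal B$ be the event that $|P_t|$ does not tend to infinity.
For all $t\ge16$,
\[
\E\bigl[|P_t|\mathbf 1_{\mathcal B}\bigr]\le s\exp\Bigl(\frac{Ct}{\log t}\Bigr),
\]
where $C$ depends only on $k$ and $r$.
If the system is fed, then also
\[
\E\bigl[|P_t|\mathbf 1_{\mathcal B}\bigr]\le s\exp\Bigl(\frac{Ct\log\log t}{\log t}\Bigr),
\]
where $C$ depends only on $r$.
If $\E|P_t|\le e^{o(t)}$, then these bounds hold without the factor $\mathbf 1_{\mathcal B}$.
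\end{theorem}

Markov's inequality gives the time bound.

\begin{corollary}
\label{cor:time}
Let $n$ be large and let the seed have length at most $\sqrt n$.
The probability that a local system reaches a terminal polymer of length at least $n$ within time $c\log n\log\log n$ is at most $n^{-1/4}$, where $c>0$ depends only on $k$ and $r$.
For a fed system the same holds with time $c\log n\log\log n/\log\log\log n$, where $c$ and the threshold on $n$ depend only on $r$.
\end{corollary}

Some dependence on $k$ is unavoidable for systems that are not fed, because the rules $a_i\to a_{i-1}a_{i-1}$ reach length $2^{k-1}$ in $O(k)$ expected time.

Here is the intuition.
A polymer that doubles every $H$ time units carries distant monomers apart faster than signals can travel between them.
So every region of about $H$ monomers must decide on its own when to stop.
It has $e^{O(H)}$ configurations with which to count $\log n$ doublings, which forces $H=\Omega(\log\log n)$.
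A proof must also handle uneven growth, deletions that bring distant monomers together, and randomized stopping rules.

We proceed in two steps.
Lemma~\ref{lem:children} decomposes any run into autonomous pieces that multiply slowly and carry $O(H)$ bits each.
Lemma~\ref{lem:matrix} bounds the total size of a subcritical branching structure with such pieces as its types.
Throughout, $C$ denotes a constant, possibly different at each occurrence, that depends only on $k$ and $r$, or only on $r$ in the fed case.

The pieces evolve by the following process, which keeps only the part of a word that cannot have been affected from outside.
Let $D=2r$.
The \emph{ball} of a position is the set of positions within distance $D$ of it.
A position of a word is \emph{inner} if its ball lies inside the word, and a word is \emph{live} if it has an inner position, that is, if its length exceeds $2D$.

The \emph{eroded process} $X^u$ starts from a live word $u$.
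It has rate-1 clocks at its positions and at $D$ virtual positions beyond each end.
A ring at an inner position rewrites the window as usual.
A ring at any other position deletes the monomers in its ball.
As soon as the word is not live, all of it is deleted and the process \emph{dies}.

\begin{lemma}
\label{lem:children}
Fix $H\ge1$.
Let $B=e^{CH}$ and $\beta=2$, or $\beta=CH\ge2$ in the fed case.
There is a probability distribution $\nu$ on words, with $\sum_v\nu(v)|v|^2\le B$, that has the following property.
Let the \emph{host} be either $X^u$ or the polymer grown from $u$.
The host can be coupled with a changing collection of disjoint blocks of consecutive monomers, called \emph{children} and born at the times $H,2H,\dots$, such that:
\begin{enumerate}
\item Given the past at time $jH$, the children born at that time evolve as independent eroded processes, and each of their rewritings is a rewriting of the host.
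\item The expected number of children born at time $jH$ with content $v$ is at most $B|u|\beta^j\nu(v)$.
\item The expected number of monomers outside the children at time $mH$ is at most $C|u|\beta^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the host is the polymer itself, give it virtual positions whose rings have no effect on it.
If the host dies, the construction stops.

\textbf{Driving the children.}
We maintain that consecutive children are separated by at least $D$ monomers.
Assign each real or virtual position of the host to a nearest child.
A child follows the rules of the eroded process.
It uses the host's clock at each position assigned to it, and a private auxiliary clock at any other position within distance $D$ of it.
At an inner position of a child, the child and the host perform the same rewriting.
Monomers deleted from a child remain in the host, and we call them \emph{released}.
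When a ring causes both a release and an action of the host, the release comes first.

Consider a ring at a position $i$ that is inner for no child.
We check that the host's action does not alter a child.
If the ball of $i$ meets at most one child, then $i$ is assigned to that child, and after the release the ball is disjoint from all children.
If the ball meets two children, then $i$ lies between them.
Both are live, so the ball lies inside the host, and the host rewrites rather than erodes.
The child assigned to $i$ releases its part of the ball.
The other is at distance at least $(D+1)/2>r$ from $i$, so the window misses it.

In either case, if $i$ lies between two children after the release, then their gap contains $i$, at least $D$ monomers on one side of $i$, and at least $r$ on the other.
A rewriting shortens the word by at most $r$, so the separation is maintained.
Every child sees a rate-1 clock at each of its real and virtual positions, and no clock drives two children.
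This proves property~1.
Note also that a child releases monomers at rate at most $5D$, and at most $5D$ at a time.

\textbf{Creating the children.}
We first treat general systems.
The monomers outside the children are partitioned into blocks called \emph{buds}, which may be empty.
Each child has a bud on either side.
Initially every monomer is its own bud.
Released monomers join the adjacent bud, or the left one if the child dies.
When a window outside the children is rewritten, its monomers leave their buds and the new word joins the bud that held the ringing monomer.

Call the time interval from $(j-1)H$ to $jH$ the $j$th \emph{epoch}.
At the end of each epoch, every bud longer than $4D$ is cut into three parts.
Its first $D$ and last $D$ monomers become two buds, and the rest, its \emph{core}, becomes a child.
This respects the separation of children.
The number of buds at most doubles in each epoch, however fast the host grows, and every bud starts an epoch with at most $4D$ monomers.
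This proves property~3.

\textbf{The distribution of a child.}
A ring at an inner position of a bud rewrites it according to the rules of the system.
Every other change to a bud is caused by a ring within distance $D$ of one of its ends, or by a release from one of at most two adjacent children.
So these changes occur at total rate at most $C$.
Each replaces a prefix and a suffix of length $O(r)$ by words of length $O(r)$, and is therefore one of at most $C$ possible \emph{edits}.
Choose constants $\lambda_e$ such that edit $e$ never occurs at rate above $\lambda_e$, with $\Lambda=\sum_e\lambda_e\le C$.

Define a reference process $Y$ that does not depend on the host.
It starts from a uniformly random word of length at most $4D$, rewrites at inner positions as usual, and performs each applicable edit $e$ at rate $\lambda_e$.
Let $\nu$ be the distribution of the core of $Y_H$, taken to be empty if $|Y_H|\le4D$.
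The length of $Y$ increases by at most $C$ at a time, at rate at most $|Y|+\Lambda$.
Hence $\E|Y_H|^2\le e^{CH}$.

Fix a bud, and condition on the past at the start of an epoch.
With probability at least $1/C$, the process $Y$ starts with the same content as the bud.
Let $Y$ then copy the moves of the bud, and also perform each edit $e$ at rate $\lambda_e$ minus its current rate in the bud.
After the first such surplus edit, or if the host dies, $Y$ continues on its own.
The surplus edits can be obtained by thinning a Poisson process of rate $\Lambda$ that is independent of the host.
With probability $e^{-\Lambda H}$ this process has no point in the epoch, and then $Y$ and the bud agree throughout.
Therefore
\begin{equation}
\label{eq:dominate}
\Pr[\text{the bud yields a child with content }v\mid\text{the past}]\le Ce^{\Lambda H}\nu(v).
\end{equation}
Summing over the at most $|u|2^{j-1}$ buds of epoch $j$ proves property~2.

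\textbf{Fed systems.}
To remove the dependence on $k$, we let buds contain only monomers inserted during the current epoch.
All other monomers outside the children are \emph{loose}, including the initial monomers and all released ones.
An empty bud is placed on each side of every loose monomer at the start of an epoch, and on each side of a monomer when it is released.
So every place between monomers that is not inside a child lies inside a bud or at an end of one.
A monomer inserted there joins such a bud.
At the end of an epoch, the cores become children as before, the other monomers of the buds become loose, and the buds are discarded.

Let $N$ be the number of children and loose monomers at the start of an epoch.
Each child releases $O(H)$ monomers in expectation during the epoch, so the expected number of buds and loose monomers is at most $CHN$.
Each bud leaves at most one child and $4D$ loose monomers.
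So $\E N$ grows by a factor of at most $\beta=CH$ per epoch, which proves property~3.

An edit now deletes a block within distance $O(r)$ of an end of the bud and inserts at most one monomer in its place.
There are at most $C$ choices of block.
An edit inserting type $m$ has rate at most $Cc_m$, and any other edit has rate at most $C$.
Since $\sum_mc_m\le1$, we again have $\Lambda\le C$, now independently of $k$.

Start $Y$ from the monomer $m$ with probability $c_m/2$, and from the empty word otherwise.
This covers a bud that receives a monomer from the same ring that creates it.
For a bud created at time $\tau$ into the epoch, apply the coupling from time $\tau$ on, using that $Y$ stays unchanged until then with probability at least $e^{-\Lambda\tau}$.
So~\eqref{eq:dominate} holds for every bud, given the past at its creation.
Summing over buds proves property~2.
\end{proof}

The next lemma replaces the pigeonhole principle.
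Its proof is the finite-dimensional case of Carleman's resolvent inequality~\cite{Carleman}.

\begin{lemma}
\label{lem:matrix}
Let $U$ be countable, and let $\nu,\ell,p$ be positive functions on $U$ with $\sum\nu\le1$ and $\sum\nu\ell^2\le B$, where $B\ge1$.
Let $A$ be a nonnegative matrix with $A(u,v)\le B\ell(u)\nu(v)$ and $Ap\le p/2$.
Then
\[
\sum_{i\ge0}\sum_{u\in U}\nu(u)\,(A^i\ell)(u)\le e^{3B^3}.
\]
\end{lemma}

\begin{proof}
Both hypotheses pass to subsets of $U$, so by monotone convergence we may assume that $|U|=d$ is finite.
Since $p$ is positive, every eigenvalue $\mu_i$ of $A$ has modulus at most $1/2$.
The matrix $M(u,v)=\sqrt{\nu(u)/\nu(v)}\,A(u,v)$ has the same eigenvalues, and its squared Frobenius norm satisfies $\|M\|_F^2\le B^2\sum_{u,v}\ell(u)^2\nu(u)\nu(v)\le B^3$.

Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $I-M$.
From $\sigma\le e^{(\sigma^2-1)/2}$ and $\sum_i\sigma_i^2=d-2\operatorname{tr}M+\|M\|_F^2$ we get
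\[
\sigma_1\cdots\sigma_{d-1}\le\exp\bigl(\tfrac12-\operatorname{tr}M+\tfrac12B^3\bigr).
\]
For $|\mu|\le1/2$ we have $|1-\mu|\ge\exp(-\operatorname{Re}\mu-|\mu|^2)$, and Schur's inequality gives $\sum_i|\mu_i|^2\le\|M\|_F^2$.
Hence
\[
\sigma_1\cdots\sigma_d=\prod_i|1-\mu_i|\ge\exp\bigl(-\operatorname{tr}M-B^3\bigr).
\]
Dividing, $\|(I-M)^{-1}\|=1/\sigma_d\le\exp(\frac12+\frac32B^3)$.
The sum in the statement is the inner product of $\sqrt\nu$ with $(I-M)^{-1}(\sqrt\nu\,\ell)$.
So it is at most $\sqrt B\exp(\frac12+\frac32B^3)\le e^{3B^3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $H\ge1$ and take $B,\beta,\nu$ from Lemma~\ref{lem:children}.
Let $\ell(u)=|u|$ and $\theta=1/(4\beta)\le1/8$.
Let $U$ be the set of live words with $\nu(u)>0$, which contains the initial content of every child.

\textbf{A recursion.}
Fix $0<\varepsilon<1$, and mark each rewriting independently with probability $\varepsilon$.
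Call an eroded process \emph{clean} if it never performs a marked rewriting.
Let $q(u)$ be the probability that $X^u$ is clean, and let $p(u)=1-q(u)$.
Every live word has an inner position, so $p(u)>0$.
Define
\[
F_m(u)=\E\bigl[|X^u_{mH}|\,\mathbf 1\{X^u\text{ is clean}\}\bigr].
\]
With host $X^u$, let $v_1,v_2,\dots$ be the contents of the children born at time $jH$, and set
\[
K_j(u,v)=\E\sum_{i\,:\,v_i=v}\ \prod_{i'\ne i}q(v_{i'}).
\]
By property~2, $K_j(u,v)\le B|u|\beta^j\nu(v)$.

If the host is clean, then so are all its children.
Given the past at time $jH$, the children born then are independent.
So their expected total length at time $mH$, on the event that all of them are clean, is $\sum_iF_{m-j}(v_i)\prod_{i'\ne i}q(v_{i'})$.
Together with property~3, this gives
\begin{equation}
\label{eq:recursion}
F_m\le C\beta^m\ell+\sum_{j=1}^mK_jF_{m-j}.
\end{equation}

\textbf{Subcriticality.}
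We adapt the classical argument that a branching process conditioned on extinction is not supercritical~\cite{Athreya}.
By independence, $(K_jp)(u)$ is the probability that exactly one of the children born at time $jH$ is not clean.
In that event the host is not clean, so $K_jp\le p$.
Thus the matrix $A=\sum_{j\ge1}\theta^jK_j$ satisfies
\[
Ap\le p/2,\qquad A(u,v)\le B\ell(u)\nu(v).
\]
Unrolling~\eqref{eq:recursion} and summing over $m$ gives $\sum_m\theta^mF_m\le C\sum_iA^i\ell$.
By Lemma~\ref{lem:matrix}, for every $m$,
\begin{equation}
\label{eq:average}
\sum_{v\in U}\nu(v)F_m(v)\le C(4\beta)^me^{3B^3}.
\end{equation}
The right side does not depend on $\varepsilon$, and a process that dies performs finitely many rewritings.
Letting $\varepsilon\to0$, we conclude that~\eqref{eq:average} also holds with $\E[|X^v_{mH}|\mathbf 1\{X^v\text{ dies}\}]$ in place of $F_m(v)$.

\textbf{Putting it together.}
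Now let the host be the polymer itself.
From a word of length at most $L$, an eroded process dies within unit time with probability bounded below in terms of $L$.
So almost surely every child either dies or has length tending to infinity, and on $\mathcal B$ every child dies.
Properties 1--3 and~\eqref{eq:average} give
\[
\E\bigl[|P_{mH}|\mathbf 1_{\mathcal B}\bigr]
\le Cs\beta^m+\sum_{j=1}^mBs\beta^j\cdot C(4\beta)^{m-j}e^{3B^3}
\le Cs\,Be^{3B^3}(4\beta)^m.
\]
For large $t$, choose an integer $m$ so that $H=t/m$ is $\Theta(\log t)$ and $B^3\le\sqrt t$.
The bound becomes
\[
s\exp\Bigl(C\sqrt t+\frac{Ct\log(4\beta)}{\log t}\Bigr).
\]
Taking $\beta=2$ and $\beta=CH$ gives the two claimed inequalities.
For bounded $t$ they follow from the trivial bound $\E|P_t|\le se^{2rt}$.

\textbf{Subexponential growth.}
Suppose that $\E|P_t|\le e^{o(t)}$.
Restrict $U$ to the words that occur in $P_1$ with positive probability, that is, in some polymer reachable from the seed.
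The first part of the proof of Lemma~\ref{lem:children} lets us run $X^u$ inside the polymer from such an occurrence of $u$.
So all children of $X^u$ again lie in $U$, and $\E|X^u_t|\le e^{o(t)}$.

Redefine $F_m(u)=\E|X^u_{mH}|$, and let $K_j(u,v)$ be the expected number of children born at time $jH$ with content $v$.
Then~\eqref{eq:recursion} still holds, and $p=\sum_m2^{-m}F_m$ is finite and positive.
The children are disjoint blocks of the host, so $K_jF_{m-j}\le F_m$, and hence $K_jp\le2^jp$.
As $\theta\le1/8$, we again have $Ap\le p/2$.
The rest of the proof is unchanged, with the indicators removed.
\end{proof}

The gap carries over to the classical synchronous model of growing filaments.

\begin{corollary}
\label{cor:L}
Let $w_0,w_1,\dots$ be generated by a deterministic Lindenmayer system in which every letter is replaced in parallel by a nonempty word that depends on the letter and its two neighbors.
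If $|w_m|=2^{o(m)}$, then $|w_m|=2^{O(m/\log m)}$.
\end{corollary}

\begin{proof}
Simulate the system by a local system with end markers, as in~\cite{Nakamura}.
Each monomer stores its letter, its parent's letter, and its generation modulo~3.
It is rewritten at rate~1 whenever neither neighbor belongs to an earlier generation.
A given letter of $w_m$ appears only after $m$ successive rings, so
\[
\E|P_t|\le\sum_m|w_m|\Pr[\operatorname{Poisson}(t)\ge m]\le e^{o(t)}.
\]
By Lemma~\ref{lem:chains}, all monomers reach generation $m$ in $O(m)$ expected time.
So $\E|P_t|\ge|w_m|/2$ for some $t=\Theta(m)$, and Theorem~\ref{thm:lower} applies.
\end{proof}

This bound is attained by the blocks of Section~\ref{sec:positive} if they count upward forever and widen when their counters overflow.
After $i$ rounds they have used $\Theta(i\log i)$ steps and have total length $2^{\Theta(i)}$.

\section{Open Problems}

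For a fixed set of reactions, Sections~\ref{sec:positive} and~\ref{sec:negative} determine the optimal construction time up to a constant factor.
When the monomer types may depend on $n$, a factor of $\log\log\log n$ remains.
It arises because a monomer of a rare type can hold many bits, so our proof isolates each released monomer.
In an $l$-insertion system, a signal can pass such a monomer only by displacing it, and restoring it is slow.

\begin{conjecture}
For fixed $l$, every $l$-insertion system that deterministically constructs a polymer of length $n$ from its initiator takes $\Omega(\log n\log\log n)$ expected time, regardless of its number of types.
\end{conjecture}

Our lower bound charges only for the counter that every region must carry.
A polymer with a pattern must carry a description of the pattern too, which suggests a general trade-off between information and speed.

\begin{conjecture}
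Let $|w|\le\log m$.
For most binary words $w$, the optimal time for a fixed local system to construct a polymer spelling $w^m$ from a seed of length $O(\log m)$ is $\Theta((|w|+\log\log m)\log m)$.
\end{conjecture}

Finally, Theorem~\ref{thm:lower} applies to noisy reactions, but Theorem~\ref{thm:upper} does not.
If each reaction fails with a small constant probability, can a fixed system still grow to length $\Theta(n)$ and stop in polylogarithmic time?

\end{document}
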